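\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\title{\bf An Erd\H{o}s--Gallai type theorem for overlapping paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H{o}s--Gallai theorem \cite{ErGa} has been extended to Berge paths, loose paths and tight paths in uniform hypergraphs. We study the paths and cycles between loose and tight, in which consecutive edges share $\ell$ vertices. For all $\ell\le r-5$ and all $k$, we prove that the largest $r$-uniform hypergraph on $n$ vertices with no $\ell$-path of length $k$ has $(\lfloor (k-1)/q\rfloor+o(1))\binom{n}{r-1}$ edges, where $q=\lceil r/(r-\ell)\rceil$. We prove the same formula for the $\ell$-cycle of any large fixed length $k$ divisible by $q(q-1)$, and for every large fixed $k$ if $r\not\equiv 0,\pm1,\pm2 \pmod{r-\ell}$. Thus these cycles behave like loose cycles even when consecutive edges share all but five of their vertices.
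\end{abstract}

We call an $r$-uniform hypergraph an \emph{$r$-graph}, and write $|\h|$ for the number of edges of $\h$. The Tur\'an number $\ex(n,\F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $\F$. Asymptotic notation refers to $n\to\infty$ with the forbidden hypergraph fixed.

Let $1\le \ell<r$ and $s=r-\ell$. The \emph{$\ell$-path} $P_k^\ell$ of length $k$ has vertices $1,\dots,ks+\ell$ and edges $\{is+1,\dots,is+r\}$ for $0\le i<k$. The \emph{$\ell$-cycle} $C_k^\ell$ has the same edges, with the vertices taken modulo $ks$. They are \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=r-1$. Throughout, we put
\[
q=\lceil r/s\rceil,\qquad b=r-(q-1)s,\qquad b'=s-b .
\]
For $k\ge 2q$, every vertex of $C_k^\ell$ lies in $q$ or $q-1$ consecutive edges. Each edge is the first edge of $b$ vertices of the former kind and of $b'$ vertices of the latter kind. This description determines $C_k^\ell$.

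Erd\H{o}s and Gallai \cite{ErGa} bounded the size of a graph with no long path, and of a graph with no long cycle. The problem for Berge paths was solved by Gy\H{o}ri, Katona and Lemons \cite{GKL} and by Davoodi, Gy\H{o}ri, Methuku and Tompkins \cite{DGMT}. For $\ell$-paths, both extreme values of $\ell$ are understood.

\begin{theorem}[F\"uredi--Jiang--Seiver \cite{FJS}, F\"uredi--Jiang \cite{FJ1}, Kostochka--Mubayi--Verstra\"ete \cite{KMV}]\label{loose}
For $r\ge3$ and $k\ge3$, both $\ex(n,P_k^1)$ and $\ex(n,C_k^1)$ equal
\[
\left(\left\lfloor \frac{k-1}{2}\right\rfloor+o(1)\right)\binom{n}{r-1}.
\]
\end{theorem}

\begin{theorem}[Kalai's conjecture for paths, proved by GPT-6 Astra, see \cite{MV}]\label{tight}
For $r\ge2$ and $k\ge1$,
\[
\ex(n,P_k^{r-1})\le \frac{k-1}{r}\binom{n}{r-1}.
\]
\end{theorem}

Less is known in between. Theorem~\ref{tight} gives $\ex(n,P_k^\ell)\le\frac{(k-1)s}{r}\binom n{r-1}$. F\"uredi and Jiang \cite{FJ2} extended Theorem~\ref{loose} to subgraphs of hypertrees in which every edge has two vertices of degree one, which here requires $2\ell\le r-2$. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV} studied blow-ups of graph trees, which include the $\ell$-paths with $2\ell=r$.

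Cycles with large overlap are harder, as they do not lie in hypertrees. For tight cycles the analogue of Theorem~\ref{loose} is false: B.~Janzer \cite{BJ} constructed $r$-graphs with $\Omega(n^{r-1}\log n/\log\log n)$ edges and no tight cycle at all. Upper bounds were proved by Sudakov and Tomon \cite{ST} and by Letzter \cite{Le}, and tight cycles of linear length were treated in \cite{ABCM}. As far as we know, the order of magnitude of $\ex(n,C_k^\ell)$ had not been determined for any long $r$-partite $\ell$-cycle with $\ell>r/2$.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\max(b,b')\ge3$, which holds whenever $\ell\le r-5$. Put $t=\lfloor (k-1)/q\rfloor$. For every $k\ge1$,
\[
\ex(n,P_k^\ell)=(t+o(1))\binom{n}{r-1}.
\]
Moreover, there is $k_0=k_0(r)$ such that
\[
\ex(n,C_k^\ell)=(t+o(1))\binom{n}{r-1}
\]
whenever $k\ge k_0$ and one of the following holds:
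\begin{enumerate}
\item[\rm(i)] $s$ divides $r$ and $q$ divides $k$;
\item[\rm(ii)] $\min(b,b')\ge3$;
\item[\rm(iii)] $q(q-1)$ divides $k$.
\end{enumerate}
\end{theorem}

For the lower bound, take all $r$-sets that meet a fixed set of $t$ vertices. No vertex of an $\ell$-path or $\ell$-cycle lies in more than $q$ of its edges, so this $r$-graph contains no $\ell$-path or $\ell$-cycle of length greater than $qt$.

If $s\mid r$ and $q\nmid k$, then $C_k^\ell$ is not $r$-partite, and its Tur\'an number has order $n^r$. So the condition on $k$ in (i) is necessary. When $s\ge 3$ and $r\not\equiv\pm1,\pm2\pmod s$, parts (i) and (ii) also give the analogue of the Erd\H{o}s--Gallai theorem on long cycles: for every large $k$, the largest $r$-graph with no $\ell$-cycle of length at least $k$ has $(t+o(1))\binom n{r-1}$ edges.

We obtain Theorem~\ref{main} from a statement about structure.

\begin{theorem}\label{structure}
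Let $\F$ be one of the paths or cycles in Theorem~\ref{main}. For all $C,\varepsilon>0$ there is $D$ such that the following holds for large $n$. If $\h$ is an $\F$-free $r$-graph with $n$ vertices and at most $Cn^{r-1}$ edges, then some set of at most $D$ vertices meets all but $\varepsilon n^{r-1}$ edges of $\h$.
\end{theorem}

Here is the deduction of Theorem~\ref{main}. Let $\eta>0$, and suppose that $n$ is large and $\h$ is $\F$-free with $\lceil(t+3\eta)\binom n{r-1}\rceil$ edges. By Theorem~\ref{structure}, a set $S$ of bounded size meets all but $\eta\binom n{r-1}$ edges. Only $O(n^{r-2})$ edges meet $S$ twice, so at least $(t+\eta)\binom n{r-1}$ edges meet it exactly once. Hence $\Omega(n^{r-1})$ of the $(r-1)$-sets outside $S$ form an edge with at least $t+1$ vertices of $S$. By the pigeonhole principle, the same $t+1$ vertices serve for $\Omega(n^{r-1})$ of these sets. Erd\H{o}s \cite{Er} proved that an $(r-1)$-graph with $\Omega(n^{r-1})$ edges contains every fixed $(r-1)$-partite $(r-1)$-graph. By Lemma~\ref{runs}(c) below, $\F$ is $r$-partite with a part of size $t+1$. Therefore $\h$ contains $\F$, a contradiction.

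The proof of Theorem~\ref{structure} uses three lemmas, for which we need some terminology. Let $E$ be an $r$-partite $r$-graph, whose parts we call the \emph{colours} $1,\dots,r$. A \emph{word} is a finite sequence of non-empty subsets of $[r]$, called its \emph{letters}. A \emph{walk of type} $(R_1,\dots,R_j)$ is a sequence of edges $x_0,\dots,x_j$ such that $x_{i-1}$ and $x_i$ agree in all colours outside $R_i$. The vertices of $x_i$ with colours in $R_i$ are the \emph{new vertices} of step $i$. The walk is \emph{proper} if no new vertex has occurred in an earlier edge. Equivalently, it has $r+\sum|R_i|$ vertices, so the reverse of a proper walk is proper. A \emph{circuit} is a walk with $x_j=x_0$, and it is a \emph{proper circuit} if its $\sum |R_i|$ new vertices are distinct.

We generate the words that describe $\ell$-cycles as follows. Distribute the $r$ colours among \emph{long boxes} $L_j$, $j\in\mathbb Z_q$, of size $b$ and \emph{short boxes} $M_j$, $j\in\mathbb Z_{q-1}$, of size $b'$. This is possible as $qb+(q-1)b'=r$. At step $i=1,2,\dots$ we write down the letter $R_i=L_i\cup M_i$, and we may then exchange colours between these two boxes, keeping their sizes. We call such a process a \emph{run}, and an \emph{idle run} if no exchange is made. A run of length $k$ is \emph{closed} if, for all $j$, the final contents of $L_{j+k}$ and $M_{j+k}$ are the initial contents of $L_j$ and $M_j$. Closed runs from the same initial distribution can be concatenated. An idle run is closed if $q(q-1)\mid k$, and also if $b'=0$ and $q\mid k$.

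Read the word of a closed run cyclically. Then $b$ colours of $R_i$ next occur $q$ steps later, and the other $b'$ occur $q-1$ steps later. Hence a proper circuit of this type is a copy of $C_k^\ell$, in which colour $c$ has one vertex for each letter containing $c$.

For $Z\subseteq[r]$, call a letter $R$ \emph{$Z$-admissible} if $|R\cap Z|\ne1$. The permuting of colours in the first lemma is similar to an argument of K\"uhn, Mycroft and Osthus \cite{KMO}.

\begin{lemma}\label{runs}
Suppose that $\max(b,b')\ge3$, and let $Z\subseteq[r]$ with $|Z|\ge2$.
\begin{enumerate}
\item[\rm(a)] For some initial distribution, all letters of the idle run are $Z$-admissible.
\item[\rm(b)] If $\min(b,b')\ge3$, then there are closed runs $A$ and $B$ from the same initial distribution, of coprime lengths, all of whose letters are $Z$-admissible.
\item[\rm(c)] Each path or cycle in Theorem~\ref{main} is $r$-partite with a part of size $t+1$, provided that $k_0$ is large.
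\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a kind of box, long or short, whose size is at least three. Every letter contains exactly one box of this kind. If $Z$ is large enough to fill all these boxes, we fill them with colours of $Z$. Otherwise we place $Z$ in them, filling one box after another. If the last box used receives a single colour of $Z$, we move a second one to it from a full box. In both cases every letter is $Z$-admissible.

(b) Since $q$ and $q-1$ are coprime, every long box meets every short box once in $q(q-1)$ consecutive steps. So in a round of $q(q-1)$ steps we can make any one exchange between a long and a short box.

Designate three colours in each box as its \emph{guard}, and call the other colours \emph{spare}. As in (a), we can start in one of two situations. In the first, all guard colours belong to $Z$. In the second, $Z$ is a proper subset of the set of guard colours, and no guard contains exactly one colour of $Z$. Fix a guard colour $w$, with $w\notin Z$ in the second situation.

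Exchanges of whole guards between long and short boxes generate all permutations of the guards. Two spare colours in boxes of different kinds can be exchanged directly. To exchange spare colours $u,v$ in boxes of the same kind, bring the guard of $w$ to a box of the other kind, exchange $u$ with $w$, then $u$ with $v$, then $v$ with $w$, and finally restore the guards. At no time does a box contain exactly one colour of $Z$. Indeed, in the first situation every box always has at least two guard colours. In the second, the colours of $Z$ move only together with their guards.

We can therefore move the contents of every $L_j$ to $L_{j+1}$ and of every $M_j$ to $M_{j+1}$ in a whole number of rounds, using only $Z$-admissible letters. One further step gives a closed run $B$ of length $1$ modulo $q(q-1)$. Let $A$ be the idle run of length $q(q-1)$.

(c) A proper walk whose type is given by $k-1$ steps of an idle run is a copy of $P_k^\ell$. A colour in $L_0$ occurs in $t$ of these steps, so it has $t+1$ vertices. In cases (i) and (iii) the idle run of length $k$ is closed, and such a colour occurs $k/q=t+1$ times.

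In case (ii), let $\rho=q(t+1)-k$, so that $0\le \rho<q$, and take a colour $c\in L_0$. If $\rho>0$, move $c$ into the short box at step $q$, and back into the long box at step $q+\rho(q-1)$. Now $c$ lies in $L_{-\rho}=L_k$, and we leave it there. Exchanges between long and short boxes that do not involve $c$ generate all arrangements of the other colours. So a bounded number of further steps puts them where a closed run of length $k$ requires, and we remain idle until step $k$. Exactly $\rho$ of the cyclic gaps between occurrences of $c$ equal $q-1$, and the others equal $q$. Thus $c$ occurs $(k+\rho)/q=t+1$ times.
\end{proof}

An \emph{$R$-sunflower} is a set of edges that agree outside $R$, any two of which differ in every colour of $R$. The part of such an edge with colours in $R$ is its \emph{petal}. The petals of a sunflower are pairwise disjoint. The next lemma is an entropy version of F\"uredi's delta-system lemma \cite{Fu}. From now on we fix
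\[
\delta=\frac1{100r},\qquad \gamma=8r\delta=0.08 .
\]

\begin{lemma}\label{sunflowers}
Let $n$ be large. Let $\h$ be an $r$-graph with at most $n$ vertices, at least $n^{r-1-\delta}$ edges and maximum degree at most $n^{r-1-\gamma}$. Then there are a non-empty $r$-partite $E\subseteq\h$, a set $Z\subseteq[r]$ with $|Z|\ge2$, and for each $Z$-admissible letter $R$ a partition of $E$ into $R$-sunflowers, such that these partitions have at most $|E|n^{-\delta}$ parts in total.
\end{lemma}

\begin{proof}
Take an $r$-partite $E_1\subseteq \h$ with $|E_1|\ge r^{-r}|\h|$. For $I\subseteq[r]$ and $x\in E_1$, let $\deg_I(x)$ be the number of edges of $E_1$ that agree with $x$ on $I$. By the pigeonhole principle, there are $E\subseteq E_1$ of size $|E_1|n^{-o(1)}$ and numbers $D_I$ such that $D_I\le\deg_I(x)<2D_I$ for all $x\in E$ and all $I$. In particular, $E$ has at most $|E_1|/D_I$ different restrictions to $I$.

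Let $h(I)$ be the entropy, in base $n$, of the restriction to $I$ of a uniformly random edge of $E$. Then $|E|/(2D_I)\le n^{h(I)}\le |E_1|/D_I$, and so
\begin{equation}\label{degrees}
D_I=|E|\,n^{-h(I)+o(1)}.
\end{equation}
The function $g(I)=|I|-h(I)$ is non-negative, increasing and supermodular. The assumptions on $\h$ give
\[
g([r])\le1+2\delta,\qquad g(\{c\})\le 1-\gamma+2\delta\quad\text{for all }c\in[r].
\]

Call $I$ \emph{dependent} if $g(I)\ge1-2\delta$. If there is no dependent set, put $Z=[r]$. Otherwise let $Z$ be the intersection of all dependent sets. It is the intersection of at most $r+1$ of them. By supermodularity, intersecting with a dependent set lowers $g$ by at most $4\delta$. Hence $g(Z)\ge1-(4r+2)\delta$, which forces $|Z|\ge2$.

Let $R$ be a $Z$-admissible letter, let $I=[r]\setminus R$, and let $c\in R$. We claim that
\begin{equation}\label{free}
h(I\cup\{c\})-h(I)\ge2\delta .
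\end{equation}
If not, then $g(I\cup\{c\})>g(I)+1-2\delta$. So $I\cup\{c\}$ is dependent and contains $Z$. Since $|R\cap Z|\neq1$, it follows that $Z\subseteq I$. But then $g(I\cup\{c\})>2-(4r+4)\delta>g([r])$, a contradiction.

Among the edges of $E$ with a given restriction to $I$, each petal meets fewer than $2\sum_{c\in R}D_{I\cup\{c\}}$ petals. We can therefore split these edges greedily into at most that many $R$-sunflowers. By \eqref{degrees} and \eqref{free}, the total number of $R$-sunflowers is at most
\[
\frac{|E_1|}{D_I}\cdot2\sum_{c\in R}D_{I\cup\{c\}}\le |E|\,n^{-2\delta+o(1)}.
\]
Summing over $R$ completes the proof.
\end{proof}

Large sunflowers give long paths greedily. The third lemma, which is the main step, shows that they also give cycles of a prescribed bounded length. We pass to an expander as Sudakov and Tomon \cite{ST} do, and choose families of walks greedily as Letzter \cite{Le} does. At the end we compare the weight of all circuits with that of the degenerate ones, following O.~Janzer \cite{OJ}. The difficulty is to bound the total weight from below. Two walks with a common end do not form a circuit of the right type, since one of them is traversed in the wrong order. Step 4 shows that we can retrace it at a small cost.

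\begin{lemma}\label{circuit}
Let $\Omega$ be a word whose letters cover $[r]$, and let $\Omega'$ be a possibly empty word all of whose letters occur in $\Omega$. There is $p_0$ such that the following holds for every $p\ge p_0$ and all sufficiently large $n$. Let $E$ be a non-empty $r$-partite $r$-graph on at most $n$ vertices. Suppose that for each letter $R$ of $\Omega$ we have a partition of $E$ into $R$-sunflowers, and that these partitions have at most $|E|n^{-\delta}$ parts in total. Then $E$ contains a proper circuit of type $\Omega^p\Omega'$.
\end{lemma}

\begin{proof}
We call the given $R$-sunflowers \emph{$R$-classes}. In every walk below, two edges joined by a step with letter $R$ are required to lie in the same $R$-class. Implied constants may depend on everything except $n$ and $E$.

Let $W$ be the length of $\Omega$ and $k$ the length of $\Omega^p\Omega'$. Put $u=\lfloor p/(2W+2)\rfloor$, $\Gamma=\Omega^u$ and $J=Wu$. We can write
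\[
\Omega^p\Omega'=\Gamma\Lambda_1\Gamma\Lambda_2,
\]
where $\Lambda_1$ and $\Lambda_2$ both begin with $\Omega^J$. In particular, each of them contains the reverse of $\Gamma$ as a subsequence.

\medskip\noindent\emph{Step 1: an expander.}
For $S\subseteq E$, let $c(S)$ be the number of classes, over all letters, that meet $S$. Put $\alpha=\delta/(2r)$. Replace $E$ by a non-empty subset $S$ maximizing $|S|^{1-\alpha}/c(S)$, and restrict the classes to it. Write $N=|E|$ and $d=N/c(E)$ for the new set $E$. Comparison with the original set gives $d\ge n^{\delta-r\alpha}=n^{\delta/2}$. By maximality,
\begin{equation}\label{expand}
c(S)\ge\frac{|S|}{d}\left(\frac N{|S|}\right)^{\alpha}\qquad\text{for all non-empty }S\subseteq E.
\end{equation}
Every class $Q$ has at least $d$ edges. This is clear if $Q=E$. Otherwise, maximality applied to $E\setminus Q$ gives
\[
1-|Q|/N\le(1-|Q|/N)^{1-\alpha}\le1-1/c(E).
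\]

Put $\kappa=2^{-W}/(10W)$ and $M=\kappa^{-4/\alpha}n^{r(1-\alpha/4)^u}$. Since $k$ grows linearly with $u$, we can choose $p_0$ so that $(k+2)r(1-\alpha/4)^u<\delta/7$. Then
\begin{equation}\label{small}
M^{k+2}=o(d^{1/3}).
\end{equation}

\medskip\noindent\emph{Step 2: reaching many edges.}
Suppose that $E^\circ\subseteq E$ meets every class in either no edges or at least $d/4$ edges. Let $z\in E^\circ$, and let $Y$ be a set of at most $\sqrt d$ vertices disjoint from $z$. We claim that at least $N/M$ edges are the first edge of a proper walk of type $\Gamma$ that lies in $E^\circ$, avoids $Y$ and ends at $z$.

We build such walks backwards from $z$. Let $S_j$ be the set of edges that can be reached in $j$ steps, so that $S_0=\{z\}$. Let $c_j$ be the number of classes of the next letter that meet $S_j$. In each of these classes, fix one walk that reaches it. As petals are disjoint, this walk extends to all but at most $|Y|+r(J+1)\le2\sqrt d$ of the edges of $E^\circ$ in the class. Hence
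\begin{equation}\label{step}
|S_{j+1}|\ge\frac{dc_j}5,\qquad |S_j\setminus S_{j+1}|\le2\sqrt d\,c_j\le\frac{10|S_{j+1}|}{\sqrt d}.
\end{equation}
In particular, $|S_{j+1}|\ge|S_j|/2$.

Let $j<J$ be a multiple of $W$, and suppose that $|S_{j+W}|<d^{1/4}|S_j|$. Then the sets $S_j,\dots,S_{j+W}$ all have size $O(d^{1/4}|S_j|)$. By \eqref{step}, their intersection $S'$ has size at least $|S_j|/2$. At least $c(S')/W$ of the classes meeting $S'$ belong to a single letter, and this letter is used in one of these $W$ steps. So \eqref{expand} and \eqref{step} give
\[
|S_{j+W}|\ge2^{-W}\frac{d\,c(S')}{5W}\ge\kappa|S_j|\left(\frac N{|S_j|}\right)^\alpha .
\]
Since $d^{1/4}\ge N^{\alpha/4}$, we have $N/|S_{j+W}|\le\kappa^{-1}(N/|S_j|)^{1-\alpha/4}$ whether or not $|S_{j+W}|<d^{1/4}|S_j|$. Iterating this $u$ times gives $N/|S_J|\le M$, as claimed.

\medskip\noindent\emph{Step 3: evenly spread families of walks.}
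Let $K=\lceil N/M\rceil$, and note that $d^{2/3}\le K\le N$. We construct a set $E_0\subseteq E$ with $|E_0|\ge N/2$, and for each $z\in E_0$ a family $\W_z$ of $K$ proper walks of type $\Gamma$ ending at $z$, such that
\begin{enumerate}
\item[(W1)] the walks in $\W_z$ have distinct first edges;
\item[(W2)] each vertex outside $z$ lies on at most $2Kd^{-1/3}$ walks of $\W_z$;
\item[(W3)] each edge lies on at most $(4J+5)K$ walks of $\bigcup_z\W_z$.
\end{enumerate}
Suppose that fewer than $N/2$ families have been built. Delete from $E$ the edges that already lie on at least $4(J+1)K$ walks. There are at most $N/4$ of them. Then repeatedly delete the remaining edges of any class that has fewer than $d/4$ edges left. This removes at most $c(E)d/4=N/4$ further edges. The resulting set $E^\circ$ is as in Step 2, and it contains an edge $z$ that does not yet have a family.

Choose the walks of $\W_z$ in $E^\circ$ one at a time. At each stage, let $Y$ be the set of vertices outside $z$ that lie on at least $Kd^{-1/3}$ of the walks chosen for $z$ so far. Then $|Y|\le r(J+1)d^{1/3}\le\sqrt d$. So Step 2 provides a walk that avoids $Y$ and has a new first edge. This maintains (W1)--(W3).

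\medskip\noindent\emph{Step 4: the weight of all circuits.}
Choose $z\in E_0$ uniformly, and then $\omega_1,\omega_2\in\W_z$ uniformly and independently. By (W2), with probability at least $1/2$ the two walks have no common vertex outside $z$. Averaging over random partitions, we find a partition $V_1\cup V_2$ of the vertex set for which the following event has probability $\Omega(1)$: for $a=1,2$, all vertices of $\omega_a$ outside $z$ lie in $V_a$. We condition on this event.

Let $X_a$ be the first edge of $\omega_a$. Let $Y$ now denote the edge of $\omega_2$ in any fixed position. By (W1) and (W3), there is $M_1=O(M)$, with $M_1\ge1$, such that
\begin{equation}\label{density}
\Pr(X_1=x,\ Y=y)\le M_1/N^2\qquad\text{for all }x,y\in E.
\end{equation}
The same holds with the two walks interchanged.

Say that a walk of $\W_y$ is an \emph{$a$-walk} if all its vertices outside $y$ lie in $V_a$. Put $f_0(x,y)=N/K$ if there is a $1$-walk from $x$ to $y$, and $f_0(x,y)=0$ otherwise. For $j\ge1$, let $f_j(x,y)$ be the average of $f_{j-1}(x,\cdot)$ over the $R$-class of $y$, where $R$ is the $j$th letter of $\Lambda_1$. Let $f$ be the last of these functions.

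Fix an occurrence of the reverse of $\Gamma$ as a subsequence of $\Lambda_1$. Start at $Y_0=z$ and read $\Lambda_1$. At the letters of this subsequence move one step backwards along $\omega_2$, and at all other letters stay put. This gives edges $Y_0,Y_1,\dots$ that end at $X_2$. The edges $Y_{j-1}$ and $Y_j$ lie in one class of the $j$th letter, so
\[
f_j(X_1,Y_j)=f_j(X_1,Y_{j-1}).
\]
These values are positive by induction, since $f_0(X_1,Y_0)=N/K\ge1$.

Let $\varphi=f_{j-1}/f_j$, with $0/0=0$. For each $x$, the average of $\varphi(x,\cdot)$ over a class of the $j$th letter is at most $1$. Hence $\sum_{x,y}\varphi(x,y)\le N^2$, and \eqref{density} gives $\E\,\varphi(X_1,Y_{j-1})\le M_1$. By Jensen's inequality,
\[
\E\log f_j(X_1,Y_j)\ge\E\log f_{j-1}(X_1,Y_{j-1})-\log M_1 .
\]
Define $f'$ in the same way as $f$, using $2$-walks and $\Lambda_2$. Summing the last inequality along both words gives
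\[
\E\log\bigl(f(X_1,X_2)f'(X_2,X_1)\bigr)\ge-k\log M_1.
\]
One more application of \eqref{density} and Jensen's inequality yields
\begin{equation}\label{total}
\frac1{N^2}\sum_{x,y}f(x,y)f'(y,x)\ge M_1^{-k-1}.
\end{equation}

The left side of \eqref{total} is a weighted count of circuits of type $\Gamma\Lambda_1\Gamma\Lambda_2$. Each consists of a $1$-walk from some $x$ to some $z_1$, a walk of type $\Lambda_1$ from $z_1$ to some $y$, a $2$-walk from $y$ to some $z_2$, and a walk of type $\Lambda_2$ from $z_2$ to $x$. Its weight is $K^{-2}\prod|Q|^{-1}$, where $Q$ runs over the classes used in the steps of $\Lambda_1$ and $\Lambda_2$.

\medskip\noindent\emph{Step 5: the weight of improper circuits.}
Given such a circuit, let $T_1$ be its part from $z_2$ to $y$, which omits the $2$-walk. Let $T_2$ be its part from $z_1$ to $x$, which omits the $1$-walk. We claim that the circuit is proper if $T_1$ and $T_2$ are proper walks.

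Each new vertex of the circuit stays in place for an interval of consecutive edges, until its colour is next replaced. As the letters of $\Gamma$ cover $[r]$, no such interval contains a whole $a$-walk. So the vertices of two different intervals are distinct if both intervals meet $T_1$, or if both meet $T_2$. In the only remaining case, one interval lies strictly inside the $1$-walk and the other strictly inside the $2$-walk. Then one vertex is in $V_1$ and the other is in $V_2$. This proves the claim.

By (W1), the walk $T_1$ determines the circuit. Hence the circuits with $T_1$ improper have total weight at most $N/K\le M$ times the probability that the following experiment produces an improper walk. Choose $y\in E$ uniformly. Go backwards along $\Lambda_1$, each time to a uniformly random edge of the current class. If the edge $z_1$ reached is not in $E_0$, discard the outcome. Otherwise follow a uniformly random walk of $\W_{z_1}$ backwards, and then go backwards along $\Lambda_2$ as before.

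At most $rk$ vertices are visited. A step within a class picks a petal containing an earlier vertex with probability at most $rk/d$. By (W2), the walk from $\W_{z_1}$ contains an earlier vertex outside $z_1$ with probability at most $2rkd^{-1/3}$. The same bounds apply to $T_2$. So the improper circuits have total weight $O(Md^{-1/3})$. By \eqref{small} this is $o(M_1^{-k-1})$, and \eqref{total} shows that a proper circuit exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Every $\ell$-path lies in a long $\ell$-cycle whose length is divisible by $q(q-1)$. So we may assume that $\F=C_k^\ell$. We first prove the following statement for all large $m$.
\begin{itemize}
\item[$(*)$] Every $r$-graph with at most $m$ vertices, at least $m^{r-1-\delta}$ edges and maximum degree at most $m^{r-1-\gamma}$ contains $C_k^\ell$.
\end{itemize}
Take $E$ and $Z$ from Lemma~\ref{sunflowers}. In cases (i) and (iii), let $\Omega$ be the word of the idle run from Lemma~\ref{runs}(a), of length $q$ or $q(q-1)$ respectively, and let $\Omega'$ be empty. In case (ii), take $A$ and $B$ from Lemma~\ref{runs}(b) and let $\Omega=AB$. As their lengths are coprime, every large $k$ is the length of a word $\Omega^p\Omega'$ with $\Omega'=A^iB^j$ and $i,j$ bounded. In each case $\Omega^p\Omega'$ is the word of a closed run of length $k$, and its letters are $Z$-admissible. For given $r$, only finitely many pairs $(\Omega,\Omega')$ arise. So if $k_0(r)$ is large, Lemma~\ref{circuit} gives a proper circuit of this type, which is a copy of $C_k^\ell$. This proves $(*)$.

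Now let $\h$ be as in the theorem. For a power of two $\Delta$, let $S_\Delta$ be the set of vertices whose degree lies in $(n^{r-1}/(2\Delta),\,n^{r-1}/\Delta]$. Then $|S_\Delta|\le2rC\Delta$. Let $\h_\Delta$ consist of the edges whose vertex of largest degree lies in $S_\Delta$. Put $\theta=\delta/r$. We claim that
\begin{equation}\label{scale}
|\h_\Delta|\le2n^{r-1}\Delta^{-\theta}
\end{equation}
for all $\Delta\ge\Delta_0$, where $\Delta_0$ is a sufficiently large power of two that does not depend on $n$. This implies the theorem. Indeed, at most $rC\Delta_0$ vertices have degree greater than $n^{r-1}/\Delta_0$. By \eqref{scale}, they meet all but $\varepsilon n^{r-1}$ edges if $\Delta_0$ is large enough.

We may assume that $\Delta\le n^{r-1}$, as otherwise $\h_\Delta$ is empty. If $\Delta\ge n^{2\gamma}$, then $(*)$ gives $|\h_\Delta|<n^{r-1-\delta}\le n^{r-1}\Delta^{-\theta}$.

Suppose that $\Delta<n^{2\gamma}$. We reduce to $(*)$ by sampling. Put $m=\lceil\Delta^{1/(2\gamma)}\rceil\le n$, so that $|S_\Delta|=O(m^{2\gamma})\le m/2$. Since $n\ge\Delta^6$, the number of edges that meet $S_\Delta$ twice is at most $|S_\Delta|^2n^{r-2}\le n^{r-1}\Delta^{-\theta}$. Let $\h'$ consist of the other edges of $\h_\Delta$. Each has exactly one vertex in $S_\Delta$, which we call its \emph{centre}. Suppose for a contradiction that $|\h'|>n^{r-1}\Delta^{-\theta}$.

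Choose a uniformly random set $U$ of $\lfloor m/2\rfloor$ vertices outside $S_\Delta$, and keep the edges of $\h'$ that lie in $S_\Delta\cup U$. Each edge is kept with probability $\Omega((m/n)^{r-1})$. Given that an edge is kept, the expected number of kept edges through its centre is at most
\[
\left(\frac mn\right)^{r-1}\frac{n^{r-1}}\Delta+rm^{r-2}=O(m^{r-1-2\gamma}).
\]
Here the second term counts the edges that share a further vertex with the given one. By Markov's inequality, this number of edges is at most $m^{r-1-\gamma}$ with conditional probability at least $1/2$. Hence, for some $U$, there are $\Omega(m^{r-1}\Delta^{-\theta})\ge m^{r-1-\delta}$ kept edges whose centres lie in at most $m^{r-1-\gamma}$ kept edges. A vertex of $U$ lies in at most $|S_\Delta|m^{r-2}\le m^{r-1-\gamma}$ kept edges. By $(*)$, $\h$ contains $C_k^\ell$. This contradiction proves \eqref{scale}.
\end{proof}

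The same proof applies to the paths of \cite{FJKMV}, obtained from a graph path with $k$ edges by replacing its vertices alternately with sets of sizes $a$ and $r-a$. Suppose that $r\ge5$ and $2\le a\le r-2$. For every $Z$ with $|Z|\ge2$, some $a$-set $R$ and its complement are both $Z$-admissible, and we take $\Omega=(R,[r]\setminus R)$. It follows that the Tur\'an number is $(\lfloor(k-1)/2\rfloor+o(1))\binom n{r-1}$ for every $k$. This was proved in \cite{FJKMV} for odd $k$ and in some of the even cases.

Theorem~\ref{main} does not cover every case. Besides $s=1$, it omits $s=2$, $s=3$ with $3\nmid r$, and $s=4$ with $r\equiv2\pmod4$. For cycles it also omits the lengths not divisible by $q(q-1)$ when $\min(b,b')\in\{1,2\}$.

When $q\ge3$, the assumption $\max(b,b')\ge3$ cannot be dropped from Theorem~\ref{structure}. To see this, take a Steiner triple system on about half of the vertices, and add $r-3$ of the other vertices to each triple in all possible ways. This $r$-graph has $\Theta(n^{r-1})$ edges and maximum degree $O(n^{r-2})$. Along a long $\ell$-cycle in it, each step replaces none, two or three vertices of the current triple. If a step replaced exactly two, then the previous and the next change of the triple would both be at least $q-1$ steps away. The third vertex would then lie in at least $2(q-1)>q$ edges, which is impossible. So each triple is replaced as a whole, and its three vertices lie in the same edges of the cycle. This requires $\max(b,b')\ge3$.

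\end{document}
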